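\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Construction}[Proposition]{Construction}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
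\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{L-equivalence of genus one curves with prescribed period and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 7$ we construct a genus one curve of period $n$ whose Fourier--Mukai partners are pairwise not L-equivalent. More precisely, apart from eight exceptions, every pair (period, index) for which nontrivial partners can exist is realized by such a curve. The partners are separated by an additive invariant of varieties with a finite abelian group action, which sends them to cusps of a modular curve.
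\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Borisov \cite{Bor} showed that the class $\LL$ of the affine line is a zero divisor in the Grothendieck ring of varieties. Following Kuznetsov and Shinder \cite{KS}, two smooth projective varieties over a field $K$ are called \emph{L-equivalent} if their classes agree in $K_0(\Var_K)[\LL^{-1}]$. In \cite{KS} and \cite{IMOU} it was proposed that, under suitable hypotheses, derived equivalent varieties should be L-equivalent. Derived equivalent pairs which are not L-equivalent were found among abelian varieties in \cite{Efi} and \cite{IMOU}, and among hyperk\"ahler varieties in \cite{Mei}.

This article concerns the case of curves. By \cite{AKW}, the Fourier--Mukai partners of a genus one curve $C$ of period $n$ are the curves $\Pic^a(C)$ with $a\in(\ZZ/n)^\times/\pm1$. Shinder and Zhang ask when $C$ and $\Pic^a(C)$ are L-equivalent \cite[Question 1.2]{SZ}, and they prove that this is so when $C$ has a line bundle of degree five. Chow motives cannot provide an obstruction: Lin, Sechin and Shinder show that
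\[
M(C)\oplus M(\PP^1)\simeq M(\Pic^a(C))\oplus M(\PP^1)
\]
with integral coefficients \cite[Thm.~1.3]{LSS}.

Recall that the index of $C$ has the form $nm$ with $m\mid n$ \cite{LT}. If $n\in\{1,2,3,4,6\}$, every partner of $C$ is isomorphic to $C$. Our first main theorem treats all but eight of the remaining pairs.

\begin{introthm}\label{thm:A}
Let $n\notin\{1,2,3,4,6\}$, let $m$ divide $n$, and suppose that $(n,nm)$ is not one of
\begin{equation}\label{eq:exceptions}
(5,5),\ (7,7),\ (8,8),\ (9,9),\ (10,10),\ (12,12),\ (8,16),\ (5,25).
\end{equation}
Then there is a genus one curve $C$ of period $n$ and index $nm$, over the function field $K$ of a complex threefold, with the following property. For $a,a'\in(\ZZ/n)^\times$, the curves $\Pic^a(C)$ and $\Pic^{a'}(C)$ have the same class in $K_0(\Var_K)/(\LL-1)$ only if $a=\pm a'$. In particular, non-isomorphic Fourier--Mukai partners of $C$ are not L-equivalent.
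\end{introthm}

Taking $m=n$ gives an example of every period $n\geq7$. The list \eqref{eq:exceptions} comes from modular curves of genus zero, as our second main theorem explains.

\begin{introthm}\label{thm:B}
Let $n\geq5$ and $m\mid n$. Let $B$ be the compact modular curve of $\Gamma_1(n)\cap\Gamma(m)$ over $\CC$, and let $K=\CC(B)(s,t)$. There are a genus one curve $C$ over $K$ of period $n$ and index $nm$, pairwise distinct cusps $c_a\in B$ indexed by $a\in(\ZZ/n)^\times/\pm1$, and a group homomorphism
\[
\Psi:K_0(\Var_K)/(\LL-1)\longrightarrow(\Div(B)\otimes\QQ)/\Prin(B)
\]
such that $\Psi([\Pic^a(C)])=[c_a]$ for all $a$.
\end{introthm}

Here $\Prin(B)$ is the group of integral principal divisors, so the target of $\Psi$ contains $\Pic(B)$ together with its torsion. Theorems \ref{thm:B} and \ref{thm:A} are proved as Theorem \ref{thm:cusps} and Corollary \ref{cor:main}.

The curve $C$ is a twist of the universal elliptic curve by a group $A=\mu_n\times\mu_m$ of translations, in the manner of Lang and Tate \cite{LT}. The main work is to construct an additive invariant $\Phi$ of $A$-varieties over $\CC(B)$. It is the sum of two terms attached to a model over $B$, and each term depends on the model. One term counts fixed points of $\mu_n$ on the double locus of the singular fibres. The other measures part of the normal bundle of the horizontal fixed locus. We define the sum modulo $m$ times the principal divisors, which is finer than linear equivalence. This precision is essential when the index exceeds the period, because the value of $\Phi$ on the universal curve is $m$ times a cusp.

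Some ingredients have well known ancestors. Weights at fixed points give the birational invariants of Kontsevich, Pestun and Tschinkel \cite{KPT}. Our normal bundle term is modelled on a term in the equivariant Riemann--Roch formula for the determinant line of \cite{BCOV}. The numbers $\gcd(m_i,m_j)^2/m_im_j$ which weight our count occur in the study of base change for pencils of curves \cite{Tan}.

The article is organized as follows. In Section \ref{sec:measures} we recall Bittner's presentation and weak factorization. We then pass from invariants of varieties with a group action to invariants of their twists (Proposition \ref{prop:twist}).

In Section \ref{sec:euler} we attach a divisor on $B$ to a trivialized line bundle by integrating against the Euler characteristic. The results needed later are a formula for boundary divisors (Lemma \ref{lem:boundary}) and a formula for projective bundles (Proposition \ref{prop:bundle}).

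In Section \ref{sec:fixed} we construct $\Phi$ and prove that it is additive: Theorem \ref{thm:measure}.

Finally, in Section \ref{sec:curves} we evaluate $\Phi$ on the universal elliptic curve and deduce the two theorems.

\subsection{Remaining cases}

For the pairs in \eqref{eq:exceptions} the curve $B$ is rational, and $\Psi$ takes the same value on all the partners. For $(5,5)$ this agrees with the theorem of Shinder and Zhang. We do not decide the other seven pairs. Our method also says nothing about curves over number fields.

\subsection{Notation}

All fields have characteristic zero. Varieties are reduced and quasi-projective, but need not be connected or equidimensional. We write $\PP(N)$ for the bundle of lines in $N$. The compactly supported Euler characteristic of a complex constructible set is denoted by $e$. For a constructible function $f$ we put $\int f\,de=\sum_c c\cdot e(f^{-1}(c))$. We set $\zeta_n=\exp(2\pi i/n)$, and identify the characters of $\mu_n$ with $\ZZ/n$ so that the tautological character has weight $1$.

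\section{Measures and twisting}\label{sec:measures}

In this section $k$ is a field and $A$ is a finite abelian group. We write $K_0^A(\Var_k)$ for the group generated by varieties with an $A$-action, modulo the scissor relations for invariant closed subvarieties. We impose no other relations.

\begin{Theorem}[{\cite[Thm.~3.1 and Lem.~7.1]{Bit}}]\label{thm:bittner}
The group $K_0^A(\Var_k)$ is generated by the smooth projective $A$-varieties. The relations are additivity for disjoint unions and
\[
[\widetilde X]-[E]=[X]-[Z],
\]
where $\widetilde X$ is the blow-up of $X$ along a smooth invariant subvariety $Z$, with exceptional divisor $E$.
\end{Theorem}

An \emph{$A$-snc divisor} on a smooth $A$-variety is a simple normal crossings divisor $D=\sum D_i$ in which each $D_i$ is smooth and is the orbit of an irreducible component. We call the $D_i$ the \emph{branches} of $D$, and put $D_i^\circ=D_i-\bigcup_{j\neq i}D_j$.

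An \emph{admissible blow-up} is the blow-up of a smooth invariant centre $Z\subset D$ having normal crossings with $D$. The reduced preimage of $D$ is again $A$-snc. We may always assume that $A$ is transitive on the components of $Z$. Then $Z$ lies in the branches indexed by some nonempty set $I$ and is transversal to the others.

\begin{Theorem}[{\cite[Thm.~0.3.1]{AKMW}, in the form of \cite[Thm.~3.4]{Ber}}]\label{thm:factorization}
Let $f:X'\to X$ be an equivariant projective birational morphism of smooth $A$-varieties. Suppose that $D\subset X$ and $f^{-1}(D)_{\mathrm{red}}$ are $A$-snc divisors, and that $f$ is an isomorphism over $X-D$. Then $f$ is a composite of admissible blow-ups and their inverses, with all intermediate varieties projective over $X$.
\end{Theorem}

We use equivariant resolution of singularities without further comment.

\begin{Definition}
A \emph{measure} on $A$-varieties over $k$ is a homomorphism $\nu$ from $K_0^A(\Var_k)$ to an abelian group such that
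\begin{equation}\label{eq:measure}
\nu(\PP(N))=r\,\nu(Z)
\end{equation}
for every equivariant vector bundle $N$ of rank $r$ on a smooth projective $A$-variety $Z$.
\end{Definition}

\begin{Remark}\label{rem:measure}
Taking $N$ trivial of rank two shows that $\nu(\LL x)=\nu(x)$ for all $x$. By inclusion--exclusion, \eqref{eq:measure} remains true after restricting $N$ to the complement of an $A$-snc divisor in $Z$.
\end{Remark}

Suppose that $k$ contains $\CC$. Let $\tau^d=t$, and let $\mu_d$ act on $k(\tau)$ by scaling $\tau$. The \emph{twist} of an $(A\times\mu_d)$-variety $Y$ over $k$ is the $A$-variety
\[
Y^t=(Y\otimes_kk(\tau))/\mu_d
\]
over $k(t)$. The next result is an equivariant form of the motivic Serre invariant of \cite{LS} and \cite{Nic}. We include a proof in the form that we need.

\begin{Proposition}\label{prop:twist}
Let $\nu$ be a measure on $(A\times\mu_d)$-varieties over $k$. There is a measure $\nu'$ on $A$-varieties over $k(t)$, with the same target, such that $\nu'(Y^t)=\nu(Y)$ for every smooth projective $Y$.
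\end{Proposition}

\begin{proof}
Let $X$ be a smooth projective $A$-variety over $k(t)$. Choose a smooth $(A\times\mu_d)$-variety $\cX$, flat and projective over an invariant neighbourhood of $0$ in the $\tau$-line, with generic fibre $X\otimes_{k(t)}k(\tau)$. We require the fibre $\sum m_iD_i$ over $0$ to have $(A\times\mu_d)$-snc support. Put
\[
\nu'(X)=\sum_{m_i=1}\nu(D_i^\circ).
\]
After shrinking the neighbourhood, any two choices of $\cX$ are dominated by a third. By Theorem \ref{thm:factorization}, independence of $\cX$ can therefore be checked on an admissible blow-up with centre $Z$.

The exceptional divisor has multiplicity $\sum_{i\in I}m_i$. If this is at least two, the union of the $D_i^\circ$ with $m_i=1$ does not change. Otherwise $I=\{i\}$ and $m_i=1$. In that case $Z\cap D_i^\circ$ is replaced by the part of $\PP(N_{Z/\cX})-\PP(N_{Z/D_i})$ lying over it. These have the same measure by Remark \ref{rem:measure}.

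Given a smooth invariant subvariety of $X$, choose $\cX$ so that its closure $\cZ$ is smooth and transversal to $\sum D_i$. We may use $\cZ$, the blow-up of $\cX$ along $\cZ$, and its exceptional divisor to compute $\nu'$ on their generic fibres. The relation of Theorem \ref{thm:bittner} then follows from the scissor relations for $\nu$.

An equivariant vector bundle on $X$ extends to one on a suitable $\cX$, by flattening an equivariant coherent extension and resolving. So \eqref{eq:measure} for $\nu'$ follows from Remark \ref{rem:measure}. Finally, for $X=Y^t$ we take $\cX=Y\times\Aff^1$.
\end{proof}

\section{Euler integrals of line bundles}\label{sec:euler}

From now on $B$ is a smooth connected projective complex curve and $k=\CC(B)$.

\begin{Definition}
Let $V$ be a smooth $A$-variety over $k$. A \emph{completion} of $V$ consists of a smooth projective complex $A$-variety $\cV$, a flat invariant morphism $\pi:\cV\to B$, and an $A$-snc divisor $\partial$, such that:
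\begin{enumerate}
\item the generic fibre of $\cV-\partial$ is identified with $V$;
\item the vertical part of $\partial$ is $\pi^{-1}(S)_{\mathrm{red}}$ for a finite set $S\subset B$;
\item over $B-S$, the variety $\cV$ and all intersections of branches of $\partial$ are smooth over $B$.
\end{enumerate}
If $V$ is projective, then $\partial$ is vertical and we call $\cV$ a \emph{model}.
\end{Definition}

We enlarge $S$ whenever it is convenient. This affects none of the quantities defined below. With this convention, any two completions are dominated by a third through morphisms to which Theorem \ref{thm:factorization} applies.

\begin{Remark}\label{rem:fixed}
Let $A'\subset A$ fix a point $x\in\cV$. Linearizing the action at $x$ shows that $\cV^{A'}$ lies locally in a branch $D_i$ through $x$ exactly when $A'$ acts nontrivially on the normal line of $D_i$. If $A'$ acts trivially on all these lines, then $\cV^{A'}$ is transversal to $\partial$ at $x$. Moreover $\cV^{A'}$ is smooth over $B-S$.

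Hence the closure of $V^{A'}$ is the union of the components of $\cV^{A'}$ not contained in $\partial$, and it is a completion of $V^{A'}$. A point $x$ belongs to this closure if and only if $A'$ is contained in
\[
A(x)=\{g\in A: gx=x\text{ and $g$ acts trivially on the normal line of every branch through }x\}.
\]
\end{Remark}

We will repeatedly integrate over the fibres of a blow-up, using the following description.

\begin{Construction}\label{con:points}
Consider an admissible blow-up with centre $Z$ and exceptional divisor $E$. Let $z\in Z$, let $A_z$ be its stabilizer, and let $J\supset I$ index the branches through $z$. Choose local coordinates at $z$ which are eigenfunctions for $A_z$, such that $D_j=\{x_j=0\}$ for $j\in J$, and $Z$ is cut out by the $x_i$ with $i\in I$ and further coordinates $y_1,\dots,y_q$. Let $\alpha_j$ and $\rho_l$ be the characters of $A_z$ on the corresponding tangent directions, written additively.

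The fibre of $E$ over $z$ is a projective space with coordinate points $p_i$, for $i\in I$, and $p'_1,\dots,p'_q$. They all have stabilizer $A_z$. The branches through them, and the characters on the normal lines, are as follows.
\begin{enumerate}
\item The point $p_i$ lies on $|J|$ branches. These are $E$, with character $\alpha_i$, and the strict transforms of the $D_j$ with $j\neq i$. The latter have character $\alpha_j-\alpha_i$ if $j\in I$, and $\alpha_j$ otherwise.
\item The point $p'_l$ lies on $|J|+1$ branches. These are $E$, with character $\rho_l$, and the strict transforms of all the $D_j$. The latter have character $\alpha_j-\rho_l$ if $j\in I$, and $\alpha_j$ otherwise.
\end{enumerate}
In particular
\begin{equation}\label{eq:stabilizers}
A(p_i)=A(z),\qquad A(p'_l)=A(z)\cap\ker\rho_l.
\end{equation}
Suppose that a function on the fibre depends only on the stabilizer of a point, the branches through it, and the characters on their normal lines. Such a function is invariant under the diagonal torus. Its Euler integral is therefore the sum of its values at the coordinate points.
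\end{Construction}

\subsection{The integral of a trivialization}

In this subsection completions are taken with respect to the trivial group.

An \emph{extended line bundle} on a smooth $k$-variety $V$ is a line bundle $\cL$ on a projective $B$-scheme $\cW$, together with a $B$-morphism $V\to\cW$. We identify $\cL$ with its pullback along any factorization $V\to\cW'\to\cW$. Extended line bundles can be tensored, and pulled back along morphisms of $k$-varieties.

\begin{Definition}
Let $\sigma$ be a nowhere vanishing section of $\cL|_V$. Choose a completion $\cV$ mapping to $\cW$, with $S$ so large that the divisor of $\sigma$ is supported on $\partial$. We put
\[
\int_V\sigma=\sum_{D_i\text{ vertical}}\ord_{D_i}(\sigma)\,e(D_i^\circ)\,[\pi(D_i)]\in\Div(B).
\]
\end{Definition}

\begin{Lemma}\label{lem:integral}
The divisor $\int_V\sigma$ is independent of the completion and additive under tensor products. Moreover:
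\begin{enumerate}
\item It is additive for partitions of $V$ into smooth locally closed subvarieties.
\item We have $\int_{V\times\Aff^r}\sigma=\int_V\sigma$. If $r\geq1$ and $x$ is a monomial on $\Gm^r$, then $\int_{V\times\Gm^r}x\sigma=0$.
\item Suppose that a finite group $H$ acts freely on $V$. If $u$ is an invariant unit on $V$, regarded as a section of the trivial extended bundle, then $\int_Vu\in|H|\cdot\Prin(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For independence it suffices to consider an admissible blow-up. The coefficient of $b\in S$ is the Euler integral over $\pi^{-1}(b)$ of the function which equals $\ord_{D_i}(\sigma)$ on $D_i^\circ$ and vanishes at points on two or more branches. We use Construction \ref{con:points} at a point $z$ over $b$. If $|J|\geq2$, every coordinate point lies on at least two branches. If $J=\{i\}$, only $p_i$ lies on a single branch, and $\ord_E(\sigma)=\ord_{D_i}(\sigma)$. This proves independence, and additivity under tensor products is then clear.

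For (1), by induction on dimension and passage to common refinements, it is enough to treat a smooth closed subvariety $Z\subset V$ and its complement. Choose $\cV$ so that the closure $\cZ$ is smooth and transversal to $\partial$. Then $\cZ$ is a completion of $Z$. The blow-up along $\cZ$, with the exceptional divisor added to the boundary, is a completion of $V-Z$. The open parts of their vertical branches are $D_i^\circ\cap\cZ$ and $D_i^\circ-\cZ$, and the orders of $\sigma$ are unchanged.

For (2), use the completion $\cV\times(\PP^1)^r$. The open parts of its vertical branches are $D_i^\circ\times\Aff^r$ in the first case and $D_i^\circ\times\Gm^r$ in the second.

For (3), suppose first that $H$ is trivial and that $V$ is connected of dimension $d$. The map $T_\cV(-\log\partial)\to\pi^*T_B(-\log S)$ is surjective. Let $T$ be its kernel, a vector bundle of rank $d$. On each branch there is an exact sequence
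\[
0\to\cO_{D_i}\to T_\cV(-\log\partial)|_{D_i}\to T_{D_i}(-\log(D_i-D_i^\circ))\to0.
\]
If $D_i$ is horizontal, the trivial subbundle lies in $T$, so $c_d(T|_{D_i})=0$ in $\mathrm{CH}_0(D_i)$. If $D_i$ is vertical, then $\pi^*T_B(-\log S)$ is trivial on it, so $c_d(T|_{D_i})$ has degree $e(D_i^\circ)$ by the logarithmic Gauss--Bonnet formula. Thus $\int_Vu$ represents the class $\pi_*(\operatorname{div}(u)\cdot c_d(T))=0$ in $\Pic(B)$.

In general it remains to show that $\int_Vu=|H|\int_{V/H}u$. Take a completion of $V/H$, with $S$ so large that its normalization in $V$ is \'etale away from the boundary. This normalization is toroidal. A projective toroidal resolution gives a completion of $V$. The open parts of the exceptional branches are bundles of tori of positive dimension, so they contribute zero. The open parts of the other branches over a given $D_i$ are \'etale covers of $D_i^\circ$. The sum over these covers of degree times ramification index is $|H|$, which gives the equality.
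\end{proof}

\subsection{Linearized bundles}

Fix a finite abelian group $H$ of order $m$, and put
\[
R=(\Div(B)\otimes\QQ)/m\Prin(B).
\]

\begin{Definition}
Let $V$ be a smooth $H$-variety over $k$, and let $\cL$ be an extended line bundle with an $H$-linearization of $\cL|_V$. Partition the locus where $H$ acts freely into smooth invariant locally closed subvarieties $V_\lambda$, on each of which $\cL$ has an invariant trivialization $\sigma_\lambda$. We put
\[
\langle V,\cL\rangle=\sum_\lambda\int_{V_\lambda}\sigma_\lambda\in R.
\]
\end{Definition}

Such partitions exist because $\cL$ descends to the quotient of the free locus. By parts (1) and (3) of Lemma \ref{lem:integral}, the result is independent of the choices. It is additive in $\cL$ and for invariant partitions of $V$. It may depend on the linearization, so all identifications of line bundles below are equivariant. For an invariant divisor $\Delta$ we linearize $\cO(\Delta)$ so that its canonical rational section is invariant.

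\begin{Lemma}\label{lem:boundary}
Let $\cV$ be a completion of the $H$-variety $V$, and let $\Delta=\sum d_iD_i$ be supported on $\partial$. Then
\[
\langle V,\cO(\Delta)\rangle=\sum_{D_i\text{ vertical}}d_i\,e(\{x\in D_i^\circ:H(x)=1\})\,[\pi(D_i)].
\]
In particular this vanishes when $\Delta$ is horizontal.
\end{Lemma}

\begin{proof}
We use the canonical section $\sigma$ on every stratum. By M\"obius inversion on the lattice of subgroups, there are integers $\epsilon(H')$ such that $\sum_{H'\subset H''}\epsilon(H')$ is $1$ for $H''=1$ and $0$ otherwise. Lemma \ref{lem:integral}(1) gives
\[
\langle V,\cO(\Delta)\rangle=\sum_{H'}\epsilon(H')\int_{V^{H'}}\sigma.
\]
Compute each integral on the closure of $V^{H'}$. By Remark \ref{rem:fixed}, a vertical branch $D_i$ contributes $d_i\,e(\{x\in D_i^\circ:H'\subset H(x)\})[\pi(D_i)]$. Summing over $H'$ gives the formula.
\end{proof}

\begin{Proposition}\label{prop:bundle}
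Let $\cY$ be a model of an $H$-variety $Y$. Let $\cN$ be an equivariant vector bundle of rank $r$ on $\cY$, with generic fibre $N$, and let $\cM$ be an equivariant line bundle on $\cY$. Then for every integer $d$,
\[
\langle\PP(N),\cM\otimes\cO(d)\rangle=r\langle Y,\cM\rangle-d\langle Y,\det\cN\rangle.
\]
\end{Proposition}

\begin{proof}
Both sides are additive for invariant partitions of $Y$. By Noetherian induction it suffices to prove the formula over a smooth invariant locally closed subvariety $V$ whose components are permuted transitively, and we may shrink $V$ to a dense invariant open subset. As $H$ is abelian, we may assume that all geometric points of $V$ have the same stabilizer $H'$.

Decompose $N|_V$ into eigenbundles for $H'$. Every character of $H'$ extends to $H$, so each eigenbundle descends to $V/H$ after twisting by a character of $H$. Shrinking $V$, we obtain a basis $e_1,\dots,e_r$ of $N|_V$ consisting of $H$-eigensections. Choose a completion $\cV\to\cY$ of $V$ on which the flag spanned by this basis extends to a flag of subbundles $\cN_1\subset\dots\subset\cN_r$. Put
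\[
\cL_j=\cN_j/\cN_{j-1},\qquad U_j=(\PP(\cN_j)-\PP(\cN_{j-1}))|_V.
\]
The divisor $\PP(\cN_{j-1})$ is the zero locus of the map $\cO(-1)\to\cL_j$ on $\PP(\cN_j)$. It is a horizontal part of the boundary of this completion of $U_j$. Lemma \ref{lem:boundary} gives
\[
\langle U_j,\cM\otimes\cO(d)\rangle=\langle U_j,\cM_j\rangle,\qquad\text{where }\cM_j=\cM\otimes\cL_j^{-d}.
\]
It now suffices to show that $\langle U_j,\cM_j\rangle=\langle V,\cM_j\rangle$, and to sum over $j$. The basis identifies $U_j$ with $V\times\Aff^{j-1}$, where $H$ acts on the coordinates by characters.

If $H'=1$, shrink $V$ so that $\cM_j$ has an invariant trivialization, and apply Lemma \ref{lem:integral}(2).

If $H'\neq1$, then $\langle V,\cM_j\rangle=0$. The free locus of $U_j$ is a union of coordinate strata $V\times\Gm^l$, with $l\geq1$, whose coordinate characters generate the dual of $H'$. On each such stratum choose a monomial $x$ whose character cancels that of $H'$ on $\cM_j$. After shrinking $V$, there is an invariant trivialization of the form $x\sigma$ with $\sigma$ pulled back from $V$. Its integral vanishes by Lemma \ref{lem:integral}(2).
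\end{proof}

\section{The fixed point measure}\label{sec:fixed}

In this section $n\geq3$ and $m\mid n$. We put
\[
G=\mu_n,\qquad H=\mu_m,\qquad A=G\times H.
\]
Weights always refer to the action of $G$.

Let $X$ be a smooth projective $A$-variety over $k$, and let $\cX$ be a model. Write $m_i$ for the multiplicity of the branch $D_i$ in its fibre. We call a point $x\in\cX$ \emph{good} if $A(x)\subset G$.

\begin{Definition}\label{def:vertical}
Suppose that $x\in\cX^G$ is good and lies on exactly two branches $D_i$ and $D_j$. Write $(m_i,m_j)=\gcd(m_i,m_j)\cdot(m_i',m_j')$, and let $\alpha_i,\alpha_j$ be the weights of the two normal lines. If
\begin{equation}\label{eq:weights}
(\alpha_i,\alpha_j)\equiv\pm(m_j',-m_i')\pmod n,
\end{equation}
we put $w(x)=1/(m_i'm_j')$. At all other points of $\cX$ we put $w(x)=0$. The \emph{vertical term} is
\[
v(\cX)=\sum_{b\in S}\Big(\int_{\pi^{-1}(b)}w\,de\Big)[b]\in R.
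\]
\end{Definition}

Condition \eqref{eq:weights} is symmetric in $i$ and $j$.

\begin{Definition}
Let $\cF$ be the closure of $X^G$ in $\cX$. Let $\cL_\cX$ be the determinant of the subbundle of $T_\cX|_\cF$ on which $G$ has weight $1$ or $-1$, with its natural $H$-linearization. The \emph{horizontal term} is
\[
h(\cX)=\langle X^G,\cL_\cX\rangle\in R.
\]
We put $\Phi(\cX)=v(\cX)+h(\cX)$.
\end{Definition}

By Remark \ref{rem:fixed}, $\cF$ is a model of $X^G$, and it consists of the points $x$ with $G\subset A(x)$. A point of $\cF$ is therefore good exactly when $H(x)=1$.

\subsection{Independence of the model}

\begin{Lemma}\label{lem:normal}
Let $\beta:\widetilde\cX\to\cX$ be the blow-up of a smooth invariant subvariety $\cZ$, with exceptional divisor $\cE$. Let $\widetilde\cF$ be the strict transform of $\cF$, omitting the components contained in $\cZ$. For $z\in\cZ\cap\cF$, let $r(z)$ be the rank of the part of $N_{\cZ/\cX,z}$ of weight $\pm1$. Then
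\[
\cL_{\widetilde\cX}|_{\widetilde\cF}\simeq\beta^*\cL_\cX\otimes\cO(-r\cdot\cE|_{\widetilde\cF}),
\]
where $r$ is regarded as a locally constant function on $\cE\cap\widetilde\cF$.
\end{Lemma}

\begin{proof}
Take $G$-eigencoordinates at $z$ in which $\cZ$ is a coordinate subspace. Near a point of $\widetilde\cF$ over $z$, the divisor $\cE$ is defined by one of these coordinates $\varepsilon$, of weight zero. A coordinate $y$ of weight $\pm1$ is replaced on the blow-up by $y/\varepsilon$ if it vanishes on $\cZ$, and is unchanged otherwise. So the determinant of $d\beta$ on the part of weight $\pm1$ vanishes to order $r(z)$ along $\cE\cap\widetilde\cF$. This determinant is equivariant.
\end{proof}

\begin{Proposition}\label{prop:model}
The element $\Phi(\cX)$ depends only on the $A$-variety $X$.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm:factorization} it suffices to treat an admissible blow-up $\widetilde\cX\to\cX$, with centre $Z$ over a point $b\in S$. Let $Z'$ be the set of good points of $Z\cap\cF$ which lie on exactly one branch. With $r$ as in Lemma \ref{lem:normal}, we will show that
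\begin{equation}\label{eq:change}
v(\widetilde\cX)-v(\cX)=\Big(\int_{Z'}r\,de\Big)[b]=h(\cX)-h(\widetilde\cX).
\end{equation}

For the first equality we integrate $w$ over the fibre of a point $z\in Z$, using Construction \ref{con:points}. We may assume that $z$ is fixed by $G$, since otherwise $w$ vanishes at $z$ and on the fibre. By \eqref{eq:stabilizers}, each $p_i$ is good if and only if $z$ is good. There are four cases.

If $|J|\geq3$, then $w$ vanishes at $z$ and at every coordinate point.

If $J=\{1,2\}$ and $I=\{1\}$, only $p_1$ lies on exactly two branches. It has the same multiplicities and weights as $z$, so the integral is $w(z)$.

If $J=I=\{1,2\}$, only $p_1$ and $p_2$ lie on exactly two branches. At $p_1$ the multiplicities are $(m_1+m_2,m_2)$ and the weights are $(\alpha_1,\alpha_2-\alpha_1)$. At $p_2$ they are $(m_1,m_1+m_2)$ and $(\alpha_1-\alpha_2,\alpha_2)$. Condition \eqref{eq:weights} at either point is equivalent to the same condition at $z$. The integral is again $w(z)$, because
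\[
\frac1{(m_1'+m_2')m_2'}+\frac1{m_1'(m_1'+m_2')}=\frac1{m_1'm_2'}.
\]

Finally let $J=I=\{1\}$, so that $w(z)=0$. The coordinate points on two branches are the $p'_l$. They have multiplicities $(m_1,m_1)$ and weights $(\rho_l,\alpha_1-\rho_l)$. Condition \eqref{eq:weights} says that $\alpha_1$ has weight zero and $\rho_l$ has weight $\pm1$. The first of these means that $z\in\cF$.

Assume that both hold. Since $A$ has exponent $n$, the character $\rho_l$ takes values in $\mu_n$, and it maps $G$ isomorphically onto $\mu_n$. Hence \eqref{eq:stabilizers} gives
\[
A(z)=G\times A(p'_l).
\]
It follows that $p'_l$ is good if and only if $z$ is good. So the integral over the fibre is $r(z)$ if $z\in Z'$, and zero otherwise. This proves the first equality in \eqref{eq:change}.

For the second, let $E$ be the exceptional divisor. Lemmas \ref{lem:normal} and \ref{lem:boundary} give
\[
h(\cX)-h(\widetilde\cX)=\Big(\int_{E'}r\,de\Big)[b],
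\]
where $E'=\{x\in E^\circ:A(x)=G\}$ is the set of good points of $E^\circ\cap\widetilde\cF$. We integrate over fibres once more. A coordinate point lies in $E^\circ$ only when $J=\{1\}$, and it is then $p_1$. Since $A(p_1)=A(z)$, this point lies in $E'$ exactly when $z\in Z'$. Thus the integrals over $E'$ and $Z'$ agree.
\end{proof}

From now on we write $\Phi(X)$ for $\Phi(\cX)$.

\subsection{Additivity}

\begin{Theorem}\label{thm:measure}
The assignment $X\mapsto\Phi(X)$ extends to a measure
\[
\Phi:K_0^A(\Var_k)\longrightarrow(\Div(B)\otimes\QQ)/m\Prin(B).
\]
\end{Theorem}

\begin{proof}
Additivity for disjoint unions is clear. We first check the blow-up relation of Theorem \ref{thm:bittner}. Let $Z\subset X$ be smooth and invariant. Choose a model $\cX$ in which the closure $\cZ$ is smooth and transversal to the boundary, with normal bundle $\cN$. Then $\cZ$, the blow-up $\widetilde\cX$, and its exceptional divisor $\cE=\PP(\cN)$ are models of $Z$, $\widetilde X$ and $E$.

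The function $w$ of $\cZ$ is the restriction of that of $\cX$, and the function $w$ of $\cE$ is the restriction of that of $\widetilde\cX$. As $\widetilde\cX-\cE=\cX-\cZ$, we get
\[
v(\widetilde\cX)-v(\cE)=v(\cX)-v(\cZ).
\]

For the horizontal term put $W=Z^G$. Over the closure of $W$ write $\cN=\bigoplus_{j\in\ZZ/n}\cN_j$ for the decomposition by weights, and let $N_j$ be the generic fibre of $\cN_j$. Then
\[
E^G=\coprod_j\PP(N_j),\qquad\widetilde X^G=(X^G-W)\sqcup E^G.
\]
On $X^G-W$, Lemma \ref{lem:normal} shows that the extended bundles $\cL_{\widetilde\cX}$ and $\cL_\cX$ differ by a horizontal boundary divisor. They give the same pairing by Lemma \ref{lem:boundary}.

The normal bundle $\cO(-1)$ of $\cE$ has weight $j$ along $\PP(\cN_j)$. So on $\PP(\cN_j)$ the bundle $\cL_{\widetilde\cX}$ equals $\cL_\cE\otimes\cO(-1)$ if $j=\pm1$, and $\cL_\cE$ otherwise. On the closure of $W$ we have $\cL_\cX=\cL_\cZ\otimes\det\cN_1\otimes\det\cN_{-1}$. Therefore
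\[
h(\widetilde\cX)-h(\cE)-h(\cX)+h(\cZ)=\sum_{j=\pm1}\big(\langle\PP(N_j),\cO(-1)\rangle-\langle W,\det\cN_j\rangle\big).
\]
This vanishes by Proposition \ref{prop:bundle}, applied on the open and closed pieces of $W$ where the ranks are constant. Hence $\Phi$ is defined on $K_0^A(\Var_k)$.

It remains to check \eqref{eq:measure}. Let now $N$ be any equivariant bundle of rank $r$ on a smooth projective $A$-variety $Z$. Extend it to an equivariant bundle $\cN$ on a model $\cZ$. For $z\in\cZ$, choose a basis of the fibre $\cN_z$ consisting of eigenvectors for the stabilizer of $z$. The function $w$ on $\PP(\cN_z)$ is invariant under the diagonal torus, and takes the value $w(z)$ at each of the $r$ coordinate points. Thus $v(\PP(\cN))=r\,v(\cZ)$.

Define $W$ and $\cN_j$ as before. Working on one piece of $W$ at a time, we may assume that $\cN_j$ has constant rank $r_j$. Put $\delta_j=\langle W,\det\cN_j\rangle$. By the Euler sequence, the restriction of $\cL_{\PP(\cN)}$ to $\PP(\cN_j)$ is
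\[
\cL_\cZ\otimes\det\cN_{j+1}\otimes\det\cN_{j-1}\otimes\cO(r_{j+1}+r_{j-1}).
\]
Proposition \ref{prop:bundle} gives
\[
h(\PP(\cN))=r\,h(\cZ)+\sum_jr_j(\delta_{j+1}+\delta_{j-1})-\sum_j(r_{j+1}+r_{j-1})\delta_j.
\]
The last two sums cancel after reindexing.
\end{proof}

\section{Genus one curves}\label{sec:curves}

In this final section $n\geq5$ and $m\mid n$. Let $\Lambda=\ZZ e_1\oplus\ZZ e_2$, and consider the elements $P=e_1/n$ and $Q=e_2/m$ of $\Lambda\otimes\QQ/\ZZ$. Their common stabilizer $\Gamma\subset\mathrm{SL}(\Lambda)$ is $\Gamma_1(n)\cap\Gamma(m)$. We take $B$ to be the compact modular curve of $\Gamma$.

As $n\geq5$, the group $\Gamma$ is torsion free and all its cusps are regular. So there is a universal elliptic curve $E$ over $k=\CC(B)$, with independent rational points $P$ and $Q$ of orders $n$ and $m$. Its minimal regular model is smooth away from the cusps, and has a fibre of type $I_N$ over a cusp of width $N$ \cite{Shi}.

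The cusps correspond to the $\Gamma$-orbits of pairs $\pm\gamma$ of primitive vectors in $\Lambda$, where $\gamma$ is the vanishing cycle. In the Tate uniformization at the cusp, the point $\gamma/n$ corresponds to $\zeta_n^{\pm1}$.

\begin{Lemma}\label{lem:cusps}
For $a\in(\ZZ/n)^\times$ there is exactly one cusp $c_a$ with $\gamma/n=\pm aP$. It has width $m$, and $c_a=c_{a'}$ if and only if $a=\pm a'$.
\end{Lemma}

\begin{proof}
The condition says that $\gamma\equiv\pm ae_1$ modulo $n$. Such primitive vectors exist, and they form one orbit under $\pm\Gamma(n)$. Since $\Gamma$ contains $\Gamma(n)$ and fixes $e_1$ modulo $n$, this proves everything except the claim about the width. The transvection $x\mapsto x+N\det(\gamma,x)\gamma$ always fixes $P$, and it fixes $Q$ exactly when $m\mid N$.
\end{proof}

Let $E_a$ denote the curve $E$ with the action of $A=\mu_n\times\mu_m$ in which $(\zeta_n,1)$ acts by translation by $aP$, and $(1,\zeta_m)$ acts by translation by $aQ$.

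\begin{Proposition}\label{prop:value}
For $a\in(\ZZ/n)^\times$ we have $\Phi(E_a)=m[c_a]$.
\end{Proposition}

\begin{proof}
Translations extend to the minimal regular model. Blowing up all nodes of the singular fibres gives a model $\cX$ of $E_a$. The action on $E_a$ is free, so $h(\cX)=0$, and every point of $\cX$ is good by Remark \ref{rem:fixed}.

Consider a singular fibre of the minimal model. If $aP$ does not meet its identity component, then translation by $aP$ rotates the polygon and fixes no node. Otherwise $aP$ corresponds to some $\zeta_n^j$ in the Tate uniformization. Then $G$ fixes every node, with weights $(j,-j)$.

Above such a node there are two double points of $\cX$. Each has multiplicities $(2,1)$ and weights $\pm(j,-2j)$. So each has $w=1/2$ if $j=\pm1$, and $w=0$ otherwise. By Lemma \ref{lem:cusps} the case $j=\pm1$ occurs only over $c_a$, where there are $m$ nodes.
\end{proof}

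Put $K=k(s,t)$. Twist $E_a$ first by $\mu_m$ using $s$, and then by $\mu_n$ using $t$. The result is an $E$-torsor
\[
C_a=(E_a^s)^t
\]
over $K$. Put $C=C_1$. Up to sign, the class of $C$ is the image of the Kummer class $(t,s)\in H^1(K,\mu_n\times\mu_m)$ under the embedding $A\subset E$ given by $P$ and $Q$. The class of $C_a$ is $a$ times that of $C$, so $C_a\simeq\Pic^a(C)$.

The next lemma follows the argument of Lang and Tate \cite{LT}.

\begin{Lemma}\label{lem:index}
The curve $C$ has period $n$ and index $nm$.
\end{Lemma}

\begin{proof}
Its class is killed by $n$ and is split by $K(t^{1/n},s^{1/m})$. So the period divides $n$ and the index divides $nm$.

Give $K$ the rank two valuation $\operatorname{val}$ induced from $k((s))((t))$. Let $K'/K$ be finite, choose an extension of the valuation, and let $L$ be the strict henselization of $K'$. The curve $E$ is defined over $k$, so it has good reduction. Thus $E[n]$ is constant over $L$ and $E(L)$ is $n$-divisible. Both maps
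\[
H^1(L,A)\to H^1(L,E[n])\to H^1(L,E)
\]
are therefore injective. If $d$ times the class of $C$ vanishes over $K'$, it follows that $t^d$ is an $n$-th power and $s^d$ is an $m$-th power in $L$.

For $K'=K$ this gives $n\mid d$. For $d=1$ it shows that the value group of $K'$ contains $\operatorname{val}(t)/n$ and $\operatorname{val}(s)/m$, so the ramification index is divisible by $nm$. This holds for every extension of the valuation, and hence $nm$ divides $[K':K]$.
\end{proof}

\begin{Theorem}\label{thm:cusps}
There is a homomorphism
\[
\Psi:K_0(\Var_K)/(\LL-1)\longrightarrow(\Div(B)\otimes\QQ)/\Prin(B)
\]
such that $\Psi([\Pic^a(C)])=[c_a]$ for all $a\in(\ZZ/n)^\times$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{prop:twist} to the measure $\Phi$ of Theorem \ref{thm:measure}, first for $\mu_m$ and then for $\mu_n$. We obtain a measure on $K_0(\Var_K)$ with values in $R$. It sends $C_a$ to $m[c_a]$ by Proposition \ref{prop:value}, and it vanishes on the ideal $(\LL-1)$ by Remark \ref{rem:measure}. Compose it with the isomorphism
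\[
(\Div(B)\otimes\QQ)/m\Prin(B)\xrightarrow{\ \sim\ }(\Div(B)\otimes\QQ)/\Prin(B)
\]
which divides a divisor by $m$.
\end{proof}

Together with Lemmas \ref{lem:cusps} and \ref{lem:index}, this proves Theorem \ref{thm:B}.

\begin{Corollary}\label{cor:main}
Suppose that $n\neq6$ and that $(n,nm)$ is not in the list \eqref{eq:exceptions}. Then the curves $\Pic^a(C)$, for $a\in(\ZZ/n)^\times/\pm1$, have pairwise distinct classes in $K_0(\Var_K)/(\LL-1)$ and in $K_0(\Var_K)[\LL^{-1}]$.
\end{Corollary}

\begin{proof}
We first check that $B$ has positive genus. The curve $X_1(n)$ has genus zero only for $n\leq10$ and $n=12$, which settles the case $m=1$.

In general $\Gamma$ is conjugate in $\mathrm{GL}_2^+(\QQ)$ to a subgroup of $\Gamma_0(nm)$, so $B$ dominates $X_0(nm)$. The curve $X_0(N)$ has genus zero only for $N\leq10$ and $N=12,13,16,18,25$. If $m>1$, $m\mid n$ and $n\geq5$, then $nm$ is one of these numbers only for $(n,m)=(8,2)$, $(6,3)$ or $(5,5)$. All three cases have been excluded.

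Distinct points on a curve of positive genus are not linearly equivalent. By Lemma \ref{lem:cusps} and Theorem \ref{thm:cusps}, the classes are therefore distinct modulo $\LL-1$. The quotient by $\LL-1$ factors through $K_0(\Var_K)[\LL^{-1}]$, so they are distinct there as well.
\end{proof}

By \cite{AKW} these curves are exactly the Fourier--Mukai partners of $C$. This completes the proof of Theorem \ref{thm:A}.

\end{document}
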